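# The price of not knowing the sources in sequence matching, classification and closeness testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a label-invariant rule that knows two discrete sources can match, classify or tell apart their sequences with $n$ samples and error $\delta$. How many samples does one rule need to do this for all such sources, knowing neither them nor the alphabet size? Acharya, Das, Jafarpour, Orlitsky, Pan and Suresh (2012) proved the bounds $\tilde O(n^{3/2})$ and $\tilde\Omega(n^{7/6})$ for classification and closeness testing. We show that for all three problems, and all $e^{-n/100}\le\delta\le1/3$, the answer is
$$\Theta\Big(n+\frac{n^{7/6}}{\sqrt{\log(1/\delta)}}\Big).$$
The upper bound is attained in nearly linear time. Its proof rests on a new bound for the Fisher information of an unordered sample of independent, non-identically distributed observations.

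## 1. Introduction

In statistical sequence matching [12], which extends Gutman's classification problem [7], one must decide which sequences in two databases come from the same unknown source. Zhou, Wang, Wang, Bai and Hero [14] studied a fixed finite alphabet. For a known number of matches, they showed that one universal test is asymptotically as good, under the generalized Neyman–Pearson criterion, as any test tailored to the true sources. This holds in both the large and the small deviations regimes. Zhou [13] gives low-complexity tests, again for fixed sources.

The thresholds in [14] carry a correction of order $|\mathcal X|(\log n)/n$, so these results say nothing when the alphabet $\mathcal X$ is as large as the sample. We determine the cost of not knowing the sources at finite sample size and on arbitrary alphabets.

### The problem

Sources are distributions on $\mathbb N$. All sequences are independent, i.i.d., and of a common length, called the number of samples. Rules may be randomized. A rule *solves* the pair $(p,q)$ with error $\delta$ if it does the following with every error probability at most $\delta$.

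- **Closeness testing** (two sequences). It says "different" under $(p,q)$, and "same" under $(r,r)$ for every source $r$.
- **Classification** (three sequences). It distinguishes $(p,q,p)$ from $(p,q,q)$.
- **Matching** (four sequences). It distinguishes $(p,q,p,q)$ from $(p,q,q,p)$.

A rule is *symmetric* if its output distribution is unchanged when one bijection of $\mathbb N$ is applied to all the data. For $\bullet\in\{\mathrm{test},\mathrm{class},\mathrm{match}\}$, let $\mathcal P_\bullet(n,\delta)$ be the set of pairs solved with $n$ samples and error $\delta$ by some symmetric rule. This rule, the *oracle*, may depend on $(p,q)$. Let $N_\bullet(n,\delta)$ be the least number of samples with which a single rule solves every pair in $\mathcal P_\bullet(n,\delta)$ with error $\delta$.

This is the competitive framework of [1, 2]. Symmetry of the oracle is necessary: otherwise uniform distributions on huge disjoint sets make the answer infinite.

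### Best previous results

- Acharya et al. [1] gave a closeness test that is near optimal when $\delta\le\exp(-14n^{2/3})$.
- Acharya et al. [2] proved, for closeness testing and classification at constant error, the upper bound $\tilde O(n^{3/2})$ and the lower bound $\tilde\Omega(n^{7/6})$. To my knowledge neither exponent has been improved.
- Blanc, Canonne and Waingarten [4] obtained polylogarithmic overhead for the different problem of testing uniformity. They note that [2] rules this out for general sources.

### New results

Throughout, $L=\log(1/\delta)$, logarithms are natural, and $C$ is an absolute constant that may change from line to line.

**Theorem 1.** *Let $e^{-n/100}\le\delta\le1/3$ and $N_0=n+n^{7/6}/\sqrt L$.*

*(a) A symmetric closeness test depending only on $n$ and $\delta$ solves every pair in $\mathcal P_{\rm match}(n,\delta)$ with error $\delta$. It uses $N\le CN_0$ samples and $O(N\log N)$ arithmetic operations.*

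*(b) Any matching rule that solves every pair in $\mathcal P_{\rm test}(n,\delta)$ with error $\delta$ needs at least $N_0/C$ samples.*

*Consequently $N_{\rm test}$, $N_{\rm class}$ and $N_{\rm match}$ are all $\Theta(N_0)$.*

The last assertion follows from two reductions. A closeness test applied to sequences 1 and 3 is a classifier, and a classifier that ignores sequence 4 is a matching rule. In particular $\mathcal P_{\rm test}\subseteq\mathcal P_{\rm class}\subseteq\mathcal P_{\rm match}$.

Thus the exponent left open in [2] is $7/6$, with no logarithmic factor. Moreover, universality costs only a constant factor exactly when $\log(1/\delta)=\Omega(n^{1/3})$.

**Corollary.** *Consider databases of $M_1$ and $M_2$ sequences of length $N$, with distinct sources within each database. Apply the test to every cross pair and output the pairs declared "same".*

1. *If every unmatched cross pair of sources lies in $\mathcal P_{\rm match}(n,\delta)$, the output is the true matching with probability at least $1-M_1M_2\delta$. The number of matches need not be known.*
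2. *If the number $K$ of matches is known, reject unless the output is a $K$-matching. The mismatch probability is then at most $K\delta$ for all sources.*

Both statements are union bounds. For the second, a $K$-matching that contains all true pairs is the true one. The benchmark in the corollary is pairwise. We make no claim against an oracle that uses the other sequences as side information.

### Method

We give the oracle the pooled symbol counts of our own, larger sample, and represent its data as a thinning of those counts. This groups the symbols into $O(n^{1/3})$ cells known to both parties. We bound the oracle's information by a few quantities per cell and test all of them at once. At constant error this costs a factor $\sqrt{n^{1/3}}$.

The scale $n^{1/3}$ also appears in [2, 9]. Han and Niles-Weed [8] compare an unordered sample with an i.i.d. one. We need instead a bound on the distance between two unordered samples that vanishes when their sources agree. Lemma 2 provides it.

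## 2. Preliminaries

Write $\mathrm{BC}(P,Q)=\sum\sqrt{PQ}$, $H^2=1-\mathrm{BC}$ and $B=-\log\mathrm{BC}$. Then $H$ is a metric, $H^2\le\chi^2/2$, and $B\le2H^2$ when $H^2\le1/2$. The coefficient $\mathrm{BC}$ is jointly concave, is multiplicative over products, and does not decrease under processing of the data.

If a rule distinguishes $P$ from $Q$ with both errors at most $\delta\le0.4$, then
$$\mathrm{BC}(P,Q)\le2\sqrt{\delta(1-\delta)}\le\delta^{1/50}.\tag{1}$$
The majority of an odd number $r$ of independent runs errs with probability at most $(2\sqrt{\delta(1-\delta)})^r\le\delta^{r/50}$.

Besides Hoeffding's inequality, we use three concentration bounds.

- **Hanson–Wright [10].** If the $\zeta_x$ are independent and $\mathbb Ee^{t\zeta_x}\le e^{t^2/2}$ for all $t$, then $|\zeta^\top M\zeta-\mathbb E\zeta^\top M\zeta|\le C(\|M\|_F\sqrt y+\|M\|y)$ with probability at least $1-2e^{-y}$.
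- **Talagrand [11].** A convex 1-Lipschitz function of independent variables in $[-1,1]$ differs from its median by at least $y$ with probability at most $4e^{-y^2/16}$.
- **Chernoff.** A sum $S$ of independent indicators satisfies $\Pr(|\sqrt S-\sqrt{\mathbb ES}|\ge y)\le2e^{-y^2}$. This form follows from $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$.

## 3. The Fisher information of a multiset

Let $Z_x\sim P_x$, $x\in I$, be finitely many independent variables on a finite set. Suppose each $P_x$ depends smoothly on a parameter $\theta$ and has support independent of $\theta$. A dot denotes $d/d\theta$. Put
$$\nu=\sum_xP_x,\qquad P_{\max}=\max_xP_x,\qquad P_{\min}=\min_xP_x,\qquad \omega=\sum_zP_{\min}(z).$$

**Lemma 2.** *If $\omega>0$, the Fisher information $\mathcal J$ of the multiset $\{Z_x\}$ satisfies, with $0/0=0$,*
$$\mathcal J\le\frac4\omega\sum_z\Big[\frac{\dot\nu(z)^2}{\nu(z)}+\frac{P_{\max}(z)}{\nu(z)}\sum_x\frac{\dot P_x(z)^2}{P_x(z)}\Big].\tag{2}$$

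*Proof.* Let $F$ be the score of the multiset, set to zero on impossible multisets. It is a symmetric function of $(Z_x)$, with $\mathbb EF=0$ and $\mathbb EF^2=\mathcal J$. By integrating out the other coordinates, define for all $z,w$
$$F_x(z)=\mathbb E[F\mid Z_x=z],\qquad F_{xy}(z,w)=\mathbb E[F\mid Z_x=z,Z_y=w]-F_x(z)-F_y(w).$$
These are the first terms of the Hoeffding decomposition. By orthogonality,
$$\sum_x\mathbb EF_x^2+\sum_{x<y}\mathbb EF_{xy}^2\le\mathcal J.$$
Since $\mathbb E[F\mid Z_x=z,Z_y=w]$ is symmetric in $(z,w)$,
$$(F_x-F_y)(z)-(F_x-F_y)(w)=F_{xy}(w,z)-F_{xy}(z,w).$$

Let $\pi=P_{\min}/\omega$ and $G_x=F_x-\sum_w\pi(w)F_x(w)$. Average the last identity over $w\sim\pi$. Jensen's inequality and $\pi\le\min(P_x,P_y)/\omega$ give
$$\sum_z\min(P_x,P_y)(G_x-G_y)^2\le\frac4\omega\mathbb EF_{xy}^2.$$
Also $\mathbb EG_x^2\le(1+1/\omega)\mathbb EF_x^2$. Hence $\sum_z\mathcal E(z)\le4\mathcal J/\omega$, where
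$$\mathcal E=\sum_xP_xG_x^2+\sum_{x<y}\min(P_x,P_y)(G_x-G_y)^2.$$

Fix $z$ with $\nu(z)>0$ and let $\bar G=\sum_xP_xG_x/\nu$. Since $\min(P_x,P_y)\ge P_xP_y/P_{\max}$,
$$\mathcal E\ge\nu\bar G^2+\frac{\nu}{P_{\max}}\sum_xP_x(G_x-\bar G)^2.$$
Finally, $F$ is the conditional expectation of the labelled score, and $\sum_z\dot P_x=0$. Therefore
$$\mathcal J=\sum_z\sum_x\dot P_xG_x=\sum_z\Big[\dot\nu\bar G+\sum_x\dot P_x(G_x-\bar G)\Big].$$
By Cauchy–Schwarz, $\mathcal J^2$ is at most $\sum_z\mathcal E(z)$ times the sum in (2). ∎

## 4. Conditioning on the pooled counts

Sections 4–6 prove Theorem 1(a). Set
$$m=1002n,\qquad \frac1\tau=A\Big(1+\frac{n^{1/6}}{\sqrt L}\Big),\qquad N=\lceil4m/\tau\rceil.$$
Here $A$ is a large absolute constant, chosen after all the others. No constant $C$ in these sections depends on $A$. Thus $\tau\le1/A$ is as small as we wish. The classes $\mathcal P_\bullet$ grow with $n$, so we may assume that $n$ is large in terms of $A$.

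The test reads independent $\mathrm{Poisson}(2m/\tau)$ numbers of samples from its two sequences. If either number exceeds $N$, which has probability at most $\delta^3$, it says "same". We analyse the untruncated Poisson model.

Let $k_x$ be the pooled count of symbol $x$, and let $X=\{x:k_x\ge1\}$. Give each occurrence the sign $+1$ or $-1$ according to whether it lies in the first or second sequence. Given $k=(k_x)$, the signs are independent, and those of $x$ have mean
$$\varepsilon_x=\frac{p_x-q_x}{p_x+q_x}.$$
Put $\lambda_x=\tau k_x$ and $v_x=\varepsilon_x\sqrt{\lambda_x}$.

### An experiment that dominates the oracle

Let $b_k$ be the $\mathrm{Binomial}(k,\tau)$ mass function. A *word* $z$ of length $s$ is a sequence of letters $(d_i,\sigma_i)\in\{1,2\}\times\{\pm1\}$. Given $k$ and $\theta\in[-1,1]$, draw independent words $Z_x$, $x\in X$, with laws
$$P_x(z)=b_{k_x}(s)\,4^{-s}\Lambda_x(z),\qquad\Lambda_x(z)=\prod_{i:d_i=1}(1+\sigma_i\varepsilon_x)\prod_{i:d_i=2}(1+\theta\sigma_i\varepsilon_x).$$
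For $I\subseteq X$, let $H(I)$ and $B(I)$ be the distances between the laws of the multiset $\{Z_x:x\in I\}$ at $\theta=1$ and at $\theta=-1$. For disjoint $I$ and $J$,
$$B(I\cup J)\le B(I)+B(J),\qquad B(\{x\})\le v_x^2.\tag{3}$$
The first inequality is data processing. For the second, one letter has $\mathrm{BC}\ge1-\varepsilon_x^2/2$, so one word has $\mathrm{BC}\ge(1-\tau\varepsilon_x^2/2)^{k_x}$.

**Lemma 3.** *If $(p,q)\in\mathcal P_{\rm match}(n,\delta)$, then $B(X)>L$ with probability at least $1-\delta^3$ over $k$.*

*Proof.* Averaged over $k$, the four letter counts of $Z_x$ are independent Poisson variables. Their means are $m(p_x,q_x,p_x,q_x)$ at $\theta=1$ and $m(p_x,q_x,q_x,p_x)$ at $\theta=-1$. This is the matching problem with $\mathrm{Poisson}(m)$ sequence lengths.

The majority of 501 runs of the oracle has error at most $2\delta^{10}$ there, including the chance that a sequence is too short. This rule is symmetric, so its output distribution given the counts depends only on the multiset of nonzero count vectors. By concavity and (1), $\mathbb E_ke^{-B(X)}\le2\sqrt{2\delta^{10}}\le\delta^4$. Apply Markov's inequality. ∎

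It remains to prove the following conditional statement.

**Proposition 4.** *There is a symmetric test with this property. For every $k$ with $\sum_xk_x\le2N$ and every $\varepsilon$, there is an event of conditional probability at least $1-\delta/3$ on which:*

1. *if $\varepsilon=0$, the test says "same";*
2. *if the test says "same", then $B(X)\le L$.*

With Lemma 3, this bounds the two errors by $\delta/3$ and $\delta/3+2\delta^3\le\delta$. From now on we fix such $k$ and $\varepsilon$.

## 5. The information in a cell

Partition $X$ into nonempty *cells* of two kinds:

- *exact* cells $\{x:k_x=i\}$, for $1\le i\le n^{1/3}$;
- *wide* cells $\{x:k_x>n^{1/3},\ j^2<\lambda_x\le(j+1)^2\}$, for integers $j\ge1$.

These cover $X$ because $\tau n^{1/3}\ge1$. Since $\sum_x\lambda_x\le Cn$, the number $D$ of cells is at most $Cn^{1/3}$. Hence
$$\tau^2D\le CL/A^2.\tag{4}$$
Call a cell *light* if its symbols have $\lambda_x\le1$, and *heavy* otherwise. Light cells are exact.

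**Lemma 5.** *There are Euclidean vectors $f_x$ with $\|f_x\|\le1$, computable from $k$ and $\tau$, such that the following holds. Let $I$ be a set of $K\ge1$ symbols in one cell, all with $|v_x|\le1/2$. Put*
$$h_x=\big(v_xf_x,\ v_x^2\mathbf 1\{k_x\ge2\}\big),\qquad\rho(I)=\frac{\|\sum_Ih_x\|}{\sqrt K},\qquad w(I)=\frac1K\sum_Iv_x^2.$$
*Then $H(I)^2\le C(\rho(I)^2+w(I))$.*

*Proof.* Differentiating the square root of the law of the multiset gives $H(I)\le8^{-1/2}\int_{-1}^1\sqrt{\mathcal J}\,d\theta$. Let $\mathcal J_s$ be the contribution of words of length $s$ to the sum in (2). It suffices to show, for $|\theta|<1$,
$$\omega\ge1/C,\qquad\sum_s\mathcal J_s\le\frac{C(\rho^2+w)}{1-\theta^2}.\tag{5}$$
A letter of $Z_x$ has Fisher information at most $\varepsilon_x^2/(1-\theta^2)$. Each term in the bracket of (2) is at most $\sum_x\dot P_x^2/P_x$. So we always have
$$\mathcal J_s\le\frac{2s}{1-\theta^2}\sum_Ib_{k_x}(s)\varepsilon_x^2.\tag{6}$$

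**Light cells.** Take $f_x=1$. All symbols share $b=b_{k_x}$ and $\lambda\le1$. We have $b(s)\le\lambda^s/s!$ and $\omega\ge b(0)\ge1/4$. Put $e_l=K^{-1}\sum_I\varepsilon_x^l$. Clearly $\mathcal J_0=0$. We claim that for $s\ge1$,
$$\mathcal J_s\le\frac{C^sb(s)}{1-\theta^2}\big(Ke_1^2+Ke_2^2\mathbf 1\{s\ge2\}+e_2\big).\tag{7}$$
If $s=1$ and $|e_1|>1/2$, or if $s\ge2$ and $e_2>1/8$, this follows from (6).

In the other cases $K^{-1}\sum_I\Lambda_x\ge2^{-s-1}$. This is immediate for $s=1$. For $s\ge2$ it holds because at least half the symbols have $|\varepsilon_x|\le1/2$. Since $\Lambda_x\le2^s$, we get $P_{\max}/\nu\le2^{2s+1}/K$, which handles the second term of (2).

For the first term, $\dot\Lambda_x$ is a polynomial in $\varepsilon_x$ of degree at most $s$ with no constant term. Its coefficients do not depend on $x$ and have absolute sum at most $s2^s$. As $|e_l|\le e_2$ for $l\ge2$,
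$$\Big|K^{-1}\sum_I\dot\Lambda_x\Big|\le s2^s\big(|e_1|+e_2\mathbf 1\{s\ge2\}\big).$$
This proves (7). Summing over $s$ gives (5), because $\rho^2=K\lambda e_1^2+K\lambda^2e_2^2\mathbf 1\{k_x\ge2\}$ and $w=\lambda e_2$.

**Heavy cells.** Let $\kappa$ be the least $k_x$ in the cell, and let $j\ge1$ satisfy $j^2<\tau\kappa\le(j+1)^2$. Call a length $s$ *regular* if $s\le\kappa$ in an exact cell, or $s\le\kappa/2$ in a wide cell. For a word $z$ of length $s$, let $W_d=\sum_{i:d_i=d}\sigma_i$ and
$$u=1+\frac{|s-j^2|}j,\qquad Y=u+\frac{|W_1|+|W_2|}j,\qquad Q(z)=b_\kappa(s)4^{-s}.$$
Note that $s/j^2\le u$. We need three facts, valid for every $x$ in the cell. The first two are trivial for exact cells.

*(F1) For regular $s$, $|\log(b_{k_x}(s)/b_\kappa(s))|\le36u$.*

For $\kappa<i\le k_x$, the ratio $b_i(s)/b_{i-1}(s)=1+(s-i\tau)/(i-s)$ is at least $1/2$. Its logarithm therefore has absolute value at most $4|s-i\tau|/i\le12u\tau/j$. There are at most $3j/\tau$ such ratios.

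*(F2) Summed over irregular $s$, we have $\sum b_{k_x}(s)\le1/(2N)$ and $\sum s\,b_{k_x}(s)\le\lambda_x/(2N)$.*

Here $k_x\le4\kappa$ and $sb_k(s)=\tau k\,b_{k-1}(s-1)$. Both binomial tails are at most $2^{4\kappa}\tau^{\kappa/4}\le e^{-\kappa}$, and $\kappa>n^{1/3}$.

*(F3) For fixed $a\ge0$, the uniform average of $e^{aY}$ over words of length $s$ is at most $4e^{(a+a^2/2)u}$. Moreover $\sum_sb_\kappa(s)e^{au}$ and $\sum_zQe^{aY}$ are bounded in terms of $a$ alone.*

The first claim holds because each $\pm W_1\pm W_2$ is a sum of $s$ fair signs. For the others, use $\sum_sb_\kappa(s)e^{t(s-\tau\kappa)}\le\exp(\tau\kappa(e^t-1-t))$ at $t=\pm a/j$, together with $\tau\kappa\le4j^2$ and $|\tau\kappa-j^2|\le3j$.

Now let $x\in I$, so that $|\varepsilon_x|\le|v_x|/j\le1/2$. Expanding each factor of $\Lambda_x$ gives
$$|\log\Lambda_x|\le|v_x|Y,\qquad|\dot\Lambda_x/\Lambda_x-\varepsilon_xW_2|\le2s\varepsilon_x^2\le2v_x^2Y.$$
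Hence $|\dot\Lambda_x/\Lambda_x|\le2|v_x|Y$ and $|\dot\Lambda_x-\varepsilon_xW_2|\le Cv_x^2e^Y$. On regular words, (F1) gives
$$Qe^{-CY}\le P_x\le Qe^{CY}.\tag{8}$$
Regular words have $Q$-mass at least $1/2$ by (F2). So (8), (F3) and Cauchy–Schwarz give $\omega\ge1/C$.

By (6), (F2) and $K\le2N$, irregular lengths contribute at most $2w/(1-\theta^2)$ to $\sum_s\mathcal J_s$. On regular words the second term of (2) is at most $CQe^{CY}w$, which sums to at most $Cw$.

For the first term, put $\phi(s)=\sum_Ij\varepsilon_xb_{k_x}(s)/b_\kappa(s)$. On regular words,
$$\nu\ge KQe^{-CY},\qquad|\dot\nu|\le Q\Big(Y|\phi(s)|+Ce^{CY}\sum_Iv_x^2\Big).$$
By (F3), there is an absolute constant $C_1$ such that
$$\sum_{z\text{ regular}}\frac{\dot\nu^2}\nu\le\frac CK\Big[\sum_{s\text{ regular}}b_\kappa(s)e^{2C_1u}\phi(s)^2+\Big(\sum_Iv_x^2\Big)^2\Big].$$
Define
$$f_x=c_1\Big(\frac j{\sqrt{\lambda_x}}\,\frac{b_{k_x}(s)}{\sqrt{b_\kappa(s)}}\,e^{C_1u}\Big)_{s\text{ regular}}.$$
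By (F1) and (F3), $\|f_x\|\le1$ for a small absolute $c_1>0$. The first sum in the bracket equals $c_1^{-2}\|\sum_Iv_xf_x\|^2$. This proves (5). ∎

Let $\gamma\le1/4$ be a small absolute constant, fixed in Lemma 7. Call $x$ *large* if $|v_x|>\gamma$ and $\lambda_x>4\gamma^2$, and *small* otherwise. Small symbols have $|v_x|\le2\gamma$. In a cell that contains a large symbol, they also have $|\varepsilon_x|\le1/2$. Put $g_x=e^{2v_x^2}$.

The next lemma uses the "hiding among clones" idea from shuffled privacy [6].

**Lemma 6.** *Let $I\ne\emptyset$ be a set of small symbols and $J$ a set of large symbols, all in one cell. Then, with $C$ independent of $\gamma$,*
$$H(I\cup J)\le H(I)+C|I|^{-1/2}\sum_Jg_x.$$

*Proof.* Change $\theta$ from $1$ to $-1$ for the symbols of $J$ one at a time, and then for all of $I$. The last step costs at most $H(I)$. In the step for $x\in J$, data processing lets us discard $J\setminus\{x\}$.

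Take $P_{\min}$, $\omega$ and $\pi=P_{\min}/\omega$ for the set $I$ at $\theta=1$. Each word of $I$ is drawn from $\pi$ with probability $\omega$, and from a residual law otherwise. Reveal which words are residual, and their values. The number $S$ of remaining words is binomial, and $\mathbb E[1/(S+1)]\le1/(\omega|I|)$.

A multiset of $S$ draws from $\pi$ and one draw from a law $P$ has $\chi^2$-divergence $\chi^2(P\|\pi)/(S+1)$ from $S+1$ draws from $\pi$. Indeed, its likelihood ratio is the average of $P/\pi$ over the draws.

Apply this at $\theta=\pm1$, with $P$ equal to $P_x$ conditioned on regular length. In a light cell, all lengths $s\le k_x$ count as regular. By (F2), the conditioning costs at most $1/|I|$ in $H^2$. By the triangle inequality, the step for $x$ has
$$H^2\le\frac C{|I|}\Big(1+\max_{\theta=\pm1}\sum_{z\text{ regular}}\frac{P_x^2}{P_{\min}}\Big).$$

In a light cell the sum is at most $\sum_sb(s)8^s\le e^7$. In a heavy cell, (F1) and (8) bound it by $\sum Qe^{CY}\Lambda_x^2$. We also have
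$$\sum_zQ\Lambda_x^4\le\sum_sb_\kappa(s)(1+7\varepsilon_x^2)^s\le e^{7v_x^2}.$$
So Cauchy–Schwarz and (F3) bound the sum by $Cg_x^2$. ∎

The distance $H$ saturates at $1$. To reach small error probabilities we must bound $B$, which we do by splitting the cell into balanced blocks.

**Lemma 7.** *Let $\gamma$ be a sufficiently small absolute constant and $\eta=4\gamma$. Let $I,J$ be as in Lemma 6, with $K=|I|$ and $\sum_Jg_x^3\le\eta^2K$. Put $G=K^{-1/2}\sum_Jg_x$. Then*
$$B(I\cup J)\le C\big(\rho(I)^2+w(I)+G^2\big).$$

*Proof.* Small symbols have $\|h_x\|\le\eta$. Any $I'\subseteq I$ with $|I'|\ge2$ can be cut into two parts whose sizes differ by at most one, and whose $h$-sums are within $\eta\sqrt{|I'|}$ of half the total. To see this, pair the vectors, padding with zero if needed, and separate each pair at random. The mean squared deviation is at most $\eta^2\lceil|I'|/2\rceil$.

Let $i\ge0$ be the largest integer with $2^i\le\max(1,\rho(I)^2/\eta^2,G^2/\eta^2)$. This maximum is at most $K$. Put $K'=K/2^i$ and halve $I$ recursively $i$ times. Each resulting block has size at least $K'/2$. Its $h$-sum differs from $2^{-i}\sum_Ih_x$ by at most
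$$\sum_{l<i}2^{-(i-1-l)}\eta\sqrt{2^{1-l}K}\le7\eta\sqrt{K'}.$$
Also $\|2^{-i}\sum_Ih_x\|\le\sqrt2\,\eta\sqrt{K'}$. So every block has $\rho\le12\eta$ and $w\le\eta^2$.

Set aside the symbols of $J$ with $g_x>\eta\sqrt{K'}$. There are none if $i=0$. By (3) and $v_x^2\le g_x$, they contribute at most $\sum_Jg_x^3/(\eta^2K')\le2^i$ to $B$.

Assign each remaining symbol of $J$ to the block whose current $g$-sum is least. Every block ends with $g$-sum at most $2^{-i}G\sqrt K+\eta\sqrt{K'}\le3\eta\sqrt{K'}$. By Lemmas 5 and 6, each enlarged block has $H\le C\eta$. Fix $\gamma$ so that this gives $H^2\le1/2$.

If $i=0$, then $B\le2H^2$, and Lemmas 5 and 6 give the claim. If $i\ge1$, then (3) gives $B\le2\cdot2^i\le2(\rho(I)^2+G^2)/\eta^2$. ∎

## 6. The test

Let $\xi_x$ be the sum of the signs of $x$, divided by $\sqrt{k_x}$. Its mean is $\mu_x=v_x/\sqrt\tau$ and its variance is $1-\varepsilon_x^2$. The variables $\zeta_x=\xi_x-\mu_x$ are independent and satisfy $\mathbb Ee^{t\zeta_x}\le e^{t^2/2}$. Let $K_c$ be the size of cell $c$. A set as a subscript denotes restriction of a vector.

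The test says "different" if any of the following four alarms fires.

**Alarm 1 (quadratic form).** Let $M$ be block diagonal over cells, with
$$M_{xy}=\frac{\langle f_x,f_y\rangle}{K_c}+\frac{2\cdot\mathbf 1\{x=y,\ k_x\ge2\}}{\sqrt{K_c}}\qquad(x,y\in c).$$
Fire if $T=\xi^\top M\xi-\operatorname{tr}M$ exceeds $C_2(\sqrt{DL}+L)$. The absolute constant $C_2$ is fixed in Step 1.

**Alarm 2 (cell norms).** Put $S_c=\|\xi_c\|-\sqrt{K_c}$ and $\vartheta=1/(24\sqrt\tau)$. Fire if $\sum_c(S_c-\vartheta)_+^2>160L$.

**Alarm 3 (subsets).** For $R\subseteq X$ with $r_c=|R\cap c|$, put
$$\operatorname{pen}(R)=\sum_{c:r_c>0}r_c\log\frac{K_c}{r_c\tau^3}.$$
Fire if $\|\xi_R\|^2>4\operatorname{pen}(R)+20L$ for some $R$.

**Alarm 4 (tail counts).** For integers $l\ge0$, put $V_l=4^l\gamma^2/\tau$ and $N_{cl}=\#\{x\in c:\xi_x^2\ge V_l/4\}$. Let $N^0_{cl}$ be the mean of $N_{cl}$ when $\varepsilon=0$. Fire if
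$$\sum_c\sup_l\Big[\Big(\sqrt{N_{cl}}-\sqrt{N^0_{cl}}\Big)^2-l\Big]>4D+8L.$$

Alarms 3 and 4 are in the spirit of penalized model selection [3] and higher criticism [5].

The test is symmetric. For each distinct value of $k_x$, the features and null tail probabilities take $O(k_x)$ operations. Alarm 3 is evaluated by sorting within cells, and only $O(\log N)$ levels matter in Alarm 4. The total cost is $O(N\log N)$.

### Proof of Proposition 4

Each of Steps 1–4 defines a good event. On that event the corresponding alarm is silent if $\varepsilon=0$. For general $\varepsilon$, we record what its silence implies. Define
$$\Gamma=\sum_c\frac{\|\sum_{x\in c}v_xf_x\|^2}{K_c},\qquad y_c=\frac1{\sqrt{K_c}}\sum_{x\in c\text{ small}}v_x^2\mathbf 1\{k_x\ge2\}.$$
By (4) we may assume $8\tau^3D\le L$.

**Step 1.** The matrix $M$ is positive semidefinite, with $\|M\|\le3$ and $\|M\|_F\le3\sqrt D$. Put $\Delta=\mu^\top M\mu$, so that $\Gamma+\sum_cy_c\le\tau\Delta$.

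We have $\mathbb ET=\Delta-\sum_xM_{xx}\varepsilon_x^2$. The cell with $k_x=1$ contributes at most $1$ to the last sum. Elsewhere $M_{xx}\varepsilon_x^2\le\frac34\cdot2\mu_x^2/\sqrt{K_c}$. Hence $\mathbb ET\ge\Delta/4-1$.

Apply Hanson–Wright to $\zeta^\top M\zeta$. Apply the sub-Gaussian tail bound to $2\mu^\top M\zeta$, using $\|M\mu\|^2\le3\Delta$. With probability at least $1-4\delta^4$,
$$|T-\mathbb ET|\le C(\sqrt{DL}+L+\sqrt{\Delta L})\le\Delta/8+C_2(\sqrt{DL}+L).$$
This fixes $C_2$. On this event, silence implies
$$\Gamma+\sum_cy_c\le C\tau(\sqrt{DL}+L).\tag{9}$$

**Step 2.** The norm $\|\xi_c\|$ is a convex 1-Lipschitz function of the signs. By Talagrand's inequality, its median is within $8$ of its root mean square. Put
$$\bar S_c=\Big(K_c+\sum_{x\in c}(k_x-1)\varepsilon_x^2\Big)^{1/2}-\sqrt{K_c},\qquad E_c=(|S_c-\bar S_c|-\vartheta)_+.$$
For small $\tau$ and $t\ge0$,
$$\Pr(E_c>t)\le4e^{-(\vartheta-8+t)^2/16}\le\tau^3e^{-t^2/16}.$$
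So $\mathbb Ee^{E_c^2/32}\le1+\tau^3$. By independence, $\sum_cE_c^2\le160L$ with probability at least $1-\delta^4$. Silence then implies $\sum_c(\bar S_c-2\vartheta)_+^2\le640L$.

Let $V$ be the sum of $(k_x-1)\varepsilon_x^2$ over the small symbols of $c$. Then $y_c\sqrt{K_c}/(2\tau)\le V\le K_c/\tau$, and so
$$\bar S_c\ge\frac V{2\sqrt{K_c+V}}\ge\frac{y_c}{6\sqrt\tau}=4\vartheta y_c.$$
Consequently
$$\sum_{c:y_c>1}y_c^2\le C\tau L.\tag{10}$$

**Step 3.** We have $\mathbb Ee^{\zeta_x^2/4}\le\sqrt2$ and $\binom Kr\le(eK/r)^r$. Therefore
$$\mathbb E\sum_Re^{\|\zeta_R\|^2/4-\operatorname{pen}(R)}\le\Big(\sum_{r\ge0}(4\tau^3)^r\Big)^D\le e^L.$$
With probability at least $1-\delta^4$, every $R$ thus satisfies $\|\zeta_R\|^2\le4\operatorname{pen}(R)+20L$. Silence then implies $\|\mu_R\|^2\le16\operatorname{pen}(R)+80L$ for every $R$.

Fix $R$ to maximize $\|\mu_R\|^2-32\operatorname{pen}(R)$ among sets of large symbols. The maximum is nonnegative, so
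$$\sum_Rv_x^2\le160\tau L.\tag{11}$$

Let $J_c$ be the set of large symbols of $c$ outside $R$. Let $M_{cl}$ count those with $2^l\gamma<|v_x|\le2^{l+1}\gamma$. These symbols have $\mu_x^2>V_l$ and $g_x\le e^{8\tau V_l}$. The penalty is subadditive, and adding them to $R$ cannot increase the objective. If $M_{cl}>0$, this gives $V_l\le32\log(K_c/(M_{cl}\tau^3))$. Hence, for small $\tau$,
$$M_{cl}\le K_ce^{-V_l/64},\qquad\sum_{J_c}g_x^3\le K_c\sum_le^{(24\tau-1/64)V_l}\le\frac{\eta^2K_c}2.\tag{12}$$

**Step 4.** Let $\bar N_{cl}=\mathbb EN_{cl}$ and
$$\Psi_c=\sup_l\Big[\Big(\sqrt{N_{cl}}-\sqrt{\bar N_{cl}}\Big)^2-l\Big]\ge0.$$
The Chernoff bound gives $\Pr(\Psi_c>t)\le4e^{-t}$, so $\mathbb Ee^{\Psi_c/2}\le5$. Thus $\sum_c\Psi_c\le4D+8L$ with probability at least $1-\delta^4$. Silence then gives numbers $\Theta_c\ge0$ with $\sum_c\Theta_c\le16D+32L$ and
$$\Big(\sqrt{\bar N_{cl}}-\sqrt{N^0_{cl}}\Big)^2\le\Theta_c+4l\quad\text{for all }c,l.$$

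For $|\varepsilon_x|<1$, the likelihood ratio of $|\xi_x|$ with respect to its law at $\varepsilon_x=0$ is proportional to $\cosh(\sqrt{k_x}\,|\xi_x|\operatorname{artanh}\varepsilon_x)$. This is nondecreasing in $|\xi_x|$. So every symbol is counted in $N_{cl}$ with at least its null probability. The case $|\varepsilon_x|=1$ follows by continuity.

The null probability is at most $2e^{-V_l/8}$. Each of the $M_{cl}$ symbols above is counted with probability at least $1-e^{-V_l/8}$. Hence $\bar N_{cl}\ge N^0_{cl}+M_{cl}/2$. By (12),
$$\Theta_c+4l\ge\frac{M_{cl}^2}{16(N^0_{cl}+M_{cl}/2)}\ge\frac{M_{cl}^2\,e^{V_l/64}}{40K_c}.$$
For small $\tau$ it follows that
$$G_c:=\frac1{\sqrt{K_c}}\sum_{J_c}g_x\le\sum_le^{(8\tau-1/128)V_l}\sqrt{40(\Theta_c+4l)}\le\tau\sqrt{\Theta_c+1}.$$
Therefore
$$\sum_cG_c^2\le C\tau^2(D+L).\tag{13}$$

**Step 5.** The four good events hold together with probability at least $1-7\delta^4\ge1-\delta/3$. This proves part 1. For part 2, suppose they hold and every alarm is silent. We bound $B(c\setminus R)$ in each cell.

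If $|R\cap c|\ge K_c/4$, then (3) and (12) give
$$B(c\setminus R)\le\sum_{c\setminus R}v_x^2\le CK_c\le C\sum_{R\cap c}v_x^2.$$

Otherwise, since (12) gives $|J_c|\le K_c/4$ for small $\tau$, the set $I$ of small symbols of $c$ has size at least $K_c/2$. By (12), Lemma 7 applies to $(I,J_c)$. Cauchy–Schwarz on $R\cap c$, and $|v_x|\le g_x$ on $J_c$, give
$$\rho(I)^2\le C\Big(\frac{\|\sum_{x\in c}v_xf_x\|^2}{K_c}+\sum_{R\cap c}v_x^2+G_c^2+y_c^2\Big).$$
Also $w(I)\le2y_c$, except in the cell with $k_x=1$, where $w(I)\le\tau$.

Sum over cells and use (3) for $R$. By (9), (10), (11), (13) and then (4),
$$\begin{aligned}B(X)&\le C\Big(\sum_Rv_x^2+\Gamma+\sum_cy_c+\sum_{y_c>1}y_c^2+\sum_cG_c^2+\tau\Big)\\&\le C\big(\tau\sqrt{DL}+\tau L+\tau^2D\big)\le CL/A.\end{aligned}$$
For large $A$ this is at most $L$. This proves Proposition 4 and Theorem 1(a). ∎

## 7. The lower bound

Suppose a matching rule with $N$ samples solves every pair in $\mathcal P_{\rm test}(n,\delta)$ with error $\delta$.

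### The term $n$

Let $\epsilon^2=16L/n\le0.16$, and take $p=(\frac{1+\epsilon}2,\frac{1-\epsilon}2)$ and $q=(\frac{1-\epsilon}2,\frac{1+\epsilon}2)$. The oracle says "different" if exactly two symbols occur and the two counts of either symbol differ by at least $\epsilon n/2$. This rule is symmetric.

Under any $(r,r)$, condition on the unordered pair of symbols at each position. The difference of counts is then a sum of at most $n$ fair signs, so the error is at most $2e^{-\epsilon^2n/8}\le\delta$. Under $(p,q)$, Hoeffding's inequality gives error at most $e^{-\epsilon^2n/4}\le\delta$. Thus $(p,q)\in\mathcal P_{\rm test}(n,\delta)$.

The two matching hypotheses have $\mathrm{BC}=(1-\epsilon^2)^N\ge e^{-32NL/n}$. By (1), $N\ge n/1600$.

### The term $n^{7/6}/\sqrt L$

As in [2], we perturb symbols that the oracle can identify from their frequencies. Let $d$ be the largest even integer with $d^3\le n/2200$. We may assume $L\le c_0d$ for a small absolute $c_0>0$, since otherwise $n^{7/6}/\sqrt L=O(n)$. In particular $d$ is large.

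For $1\le i\le d$, put
$$r_i=\frac{2(d+i)}{d(3d+1)}\in\Big[\frac2{3d},\frac4{3d}\Big].$$
Let $\epsilon^2=800L/n$. For $s\in\{\pm1\}^d$ with $s_{2i}=-s_{2i-1}$, define the sources
$$p_i=r_i+\epsilon s_i/d,\qquad q_i=r_i-\epsilon s_i/d.$$

**Every such pair lies in $\mathcal P_{\rm test}(n,\delta)$.** The windows $\{t:|t-nr_i|<n/(4d^2)\}$ are disjoint and lie in $[n/(2d),2n/d]$. Let $\psi$ equal $s_i$ on the $i$th window and $0$ elsewhere.

The oracle reads independent $\mathrm{Poisson}(n/2)$ numbers of samples from the two sequences, and says "same" if either number exceeds $n$. Otherwise, with counts $a_x$ and $a'_x$, it says "different" if
$$W=\sum_x\psi(a_x+a'_x)(a_x-a'_x)\ge\epsilon n/10.$$
This rule is symmetric. In the untruncated Poisson model, condition on pooled counts with total at most $2n$. Then $W$ is a sum of at most $2n$ independent terms in $[-1,1]$. Each one-sided deviation of size $\epsilon n/10$ has probability at most $e^{-\epsilon^2n/400}=\delta^2$. Under equal sources the conditional mean is zero, so that error is at most $\delta^2$.

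Under $(p,q)$, the pooled count of $i$ is $\mathrm{Poisson}(nr_i)$. By Chebyshev's inequality it misses its window with probability at most $22d^3/n\le1/100$. By Hoeffding's inequality, at most $d/20$ symbols miss, except with probability $e^{-d/400}$.

A symbol in its window contributes at least $3\epsilon n/(8d)$ to the conditional mean of $W$. Any other symbol contributes at least $-3\epsilon n/d$. So when at most $d/20$ symbols miss, the conditional mean is at least $\epsilon n/5$. The error is at most
$$2(e/4)^{n/2}+e^{-d/400}+\delta^2\le\delta.$$

**No rule solves all these pairs with few samples.** Give the matching rule independent $\mathrm{Poisson}(2N)$ sequence lengths. Since $N\ge n/1600$, its error is at most $\delta+4e^{-0.3N}\le1.2\delta$. Draw $s$ uniformly, and let $Q_+$ and $Q_-$ be the resulting laws of the counts under the two hypotheses. By (1),
$$B(Q_+,Q_-)\ge L/100.\tag{14}$$

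Both laws are products over the $d/2$ pairs of symbols. Compare one factor with the law of its eight Poisson counts at $\epsilon=0$. The likelihood ratios for signs $s$ and $s'$ have inner product $e^{ss'U}$, where
$$U=4\sum_{i\text{ in the pair}}\frac{(2N\epsilon/d)^2}{2Nr_i}\le\frac{24N\epsilon^2}d=\frac{19200\,NL}{nd}.$$
So the $\chi^2$-divergence of the factor from that reference law is $\cosh U-1$, under either hypothesis.

Suppose $N\le n\sqrt{d/L}/384000$. Then $U^2\le L/(400d)\le1/400$, and $\cosh U-1\le U^2$. By the triangle inequality, corresponding factors of $Q_+$ and $Q_-$ have $H^2\le2U^2$, and hence $B\le4U^2$. Summing over the pairs gives $B(Q_+,Q_-)\le L/200$, which contradicts (14).

Therefore $N\ge n^{7/6}/(C\sqrt L)$. Together with $N\ge n/1600$, this proves Theorem 1(b). ∎

## References

1. J. Acharya, H. Das, A. Jafarpour, A. Orlitsky, S. Pan. Competitive closeness testing. *COLT 2011*, PMLR 19, 47–68.
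2. J. Acharya, H. Das, A. Jafarpour, A. Orlitsky, S. Pan, A. Suresh. Competitive classification and closeness testing. *COLT 2012*, PMLR 23, 22.1–22.18.
3. L. Birgé, P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3 (2001).
4. G. Blanc, C. L. Canonne, E. Waingarten. Instance-optimal uniformity testing and tracking. arXiv:2508.02637.
5. D. Donoho, J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32 (2004).
6. V. Feldman, A. McMillan, K. Talwar. Hiding among the clones: a simple and nearly optimal analysis of privacy amplification by shuffling. *FOCS 2021*.
7. M. Gutman. Asymptotically optimal classification for multiple tests with empirically observed statistics. *IEEE Trans. Inf. Theory* 35 (1989), 401–408.
8. Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
9. Y. Han, K. Shiragur. On the competitive analysis and high accuracy optimality of profile maximum likelihood. arXiv:2004.03166.
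10. M. Rudelson, R. Vershynin. Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* 18 (2013).
11. M. Talagrand. A new look at independence. *Ann. Probab.* 24 (1996).
12. J. Unnikrishnan. Asymptotically optimal matching of multiple sequences to source distributions and training sequences. *IEEE Trans. Inf. Theory* 61 (2015), 452–468.
13. L. Zhou. Exponentially consistent low complexity tests for statistical sequence matching. arXiv:2608.10455.
14. L. Zhou, Q. Wang, J. Wang, L. Bai, A. O. Hero. Large and small deviations for statistical sequence matching. arXiv:2407.02816.
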